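\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\xp}{x_{I\!\!P}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}[1]{\medskip\noindent{\em #1}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{DIS DIFFRACTION FROM THE INCLUSIVE STRUCTURE FUNCTION
WITHOUT A DIPOLE ANSATZ}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how accurately the inclusive structure function $F_2$ fixes
forward DIS diffraction when no form of the dipole cross section is postulated.
We work at leading order with massless quarks and use the positivity of the
unintegrated gluon distribution, which follows from unitarity. Any two dipole
cross sections whose $F_2$ agree to $1\%$ give leading twist, mass integrated
$q\bar q$ diffractive cross sections which agree to $9\%$. For a relative error
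$\epsilon\to0$ in $F_2$ we find the exact order of the largest relative error in
the diffractive quark and gluon distributions. It is $\epsilon$ for
$\beta\ge1/2$ and $\epsilon^{b}\ln^{b-1}(1/\epsilon)$ for $\beta<1/2$, where
$b=(4/\pi)\arcsin\sqrt\beta$. For the mass integrated cross section it is
$\ln^{-3}(1/\epsilon)$. We also bound the error of the full $F_2^{D(3)}$ at
finite $Q^2$, using $F_2$ in a finite range only.
\end{abstract}

At small $x$, inclusive and diffractive DIS depend on the proton through a single
function, the {\bf dipole cross section} $\sigma(x,r)$. We fix $x$ and suppress it.
For massless quarks, with $S=\sum_fe_f^2$ and $\bar Q^2=z(1-z)Q^2$,
\be\label{F2}
F_2(Q^2)=\frac{3S\,Q^2}{8\pi^4}\int_0^1\!dz\!\int\! d^2{\bf r}\,\bar Q^2
\Big\{[z^2+(1-z)^2]K_1^2(\bar Qr)+4z(1-z)K_0^2(\bar Qr)\Big\}\sigma(r).
\ee
Diffraction at $\xp$ equal to this $x$ is built from three {\bf amplitudes},
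\be\label{An}
A_n(v^2,\beta)=v^2\int_0^\infty dr\,r\,K_n(\sqrt\beta\,vr)\,
J_n(\sqrt{1-\beta}\,vr)\,\sigma(r),\qquad n=0,1,2.
\ee
Here $\beta=Q^2/(Q^2+M^2)$, $M$ is the diffractive mass and $v^2$ is the
virtuality of the exchanged parton. Let ${\cal F}=B_D\,\xp F_2^{D(3)}$ be the
forward diffractive structure function, $B_D$ being the diffractive slope.
Its $q\bar q$ and $q\bar qg$ parts~\cite{gw}, Eqs.~(3), (4) and (8) of
Ref.~\cite{gl}, read with $\xi=\beta v^2/Q^2$
\begin{align}\label{FD}
{\cal F}={}&\frac{3S\beta^2}{64\pi^4}\int_0^{Q^2/4\beta}dv^2\,
\frac{(1-2\xi)A_1^2(v^2,\beta)+4\xi A_0^2(v^2,\beta)}{\sqrt{1-4\xi}}\nonumber\\
&+\frac{81S\beta\alpha_s}{512\pi^5}\int_\beta^1 d\beta_1
\Big[\Big(1-\frac\beta{\beta_1}\Big)^2+\frac{\beta^2}{\beta_1^2}\Big]
\int_0^{Q^2}dv^2\,\ln\frac{Q^2}{v^2}\,A_2^2(v^2,\beta_1).
\end{align}
The leading twist is described by
\be\label{D}
D_n(\beta)=\int_0^\infty dv^2A_n^2(v^2,\beta),\qquad
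D=D[\sigma]=\int_0^\infty\frac{dr^2}{r^4}\,\sigma^2(r).
\ee
Up to known factors, $D_1$ and $D_2$ are the diffractive quark and gluon
distributions~\cite{dpd} and $D$ is the mass integrated $q\bar q$ cross section.
Indeed, Parseval's formula for the Hankel transform and
$\int_0^\infty s^3K_1^2(s)ds=2/3$ give $\int_0^1\beta D_1d\beta=4D/3$.

The saturation model of Golec-Biernat and W\"usthoff~\cite{source,gw} postulates
$\sigma=\sigma_0(1-e^{-r^2/4R_0^2(x)})$, fits three parameters to $F_2$, and then
predicts (\ref{FD}). This leaves open how much of the prediction is due to the
postulate. One can try to extract $\sigma$ itself from inclusive data, by more
flexible fits~\cite{fks,dai}, by Fourier inversion~\cite{jklr} or by regularized
reconstruction~\cite{hks}. Uniqueness has recently been proved for the reduced
cross section, with massless quarks, compactly supported $\sigma$ and
asymptotically expanded Bessel functions~\cite{hik}. The inversion is unstable,
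however~\cite{fks}, and we know of no result which bounds the error it induces in
diffraction. Here we prove such bounds and show that their order is optimal.

We replace the postulate by {\bf unitarity}. For a unitary Wilson line $U$ with
$U-1$ square integrable, the dipole cross section equals
$N_c^{-1}\int d^2{\bf b}\,\langle\|U({\bf b}+{\bf r})-U({\bf b})\|^2\rangle$,
where $\|V\|^2={\rm tr}\,VV^\dagger$. Parseval's formula and the azimuthal average
give the well known representation
\be\label{adm}
\sigma(r)=\int_{(0,\infty)} d\mu(k)\,[1-J_0(kr)],\qquad \mu\ge0 ,
\ee
in which $\mu$ is the unintegrated gluon distribution up to a positive factor. We
call $\sigma\neq0$ {\bf admissible} if it has this form and both
$\sigma_0=\int d\mu$ and $\int k\,d\mu$ are finite. These two conditions express
saturation and a weak form of color transparency. The saturation model is the case
$d\mu=\sigma_0R_0^2e^{-k^2R_0^2}dk^2$.

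Two admissible cross sections $\sigma$ and $\sigma'$ are {\bf $\epsilon$-close} if
\[
|F_2-F_2'|\le\epsilon\,\min(F_2,F_2')
\]
for all $Q^2$, or on a range of $Q^2$ if one is specified. Primes always refer to
the second cross section. Positive constants $c$ and $C$, and those implied by
$\asymp$, may depend on $\beta\in(0,1)$, $S$ and $\alpha_s$. They never depend on
$\sigma$, $\sigma'$, $Q^2$ or $\epsilon$.

The first result has explicit constants. Put $H_0=33S/256$ and
\begin{gather}
\hat f(\nu)=\int_0^\infty dQ^2\,(Q^2)^{-3/2+i\nu}F_2(Q^2),\qquad
m(\nu)=\frac{(1+4\nu^2)(11+12\nu^2)\sinh\pi\nu}
{11\pi\nu\,(1+\nu^2)\cosh^2\pi\nu},\label{m}\\
T(\Lambda)=1-\frac2\pi\Big(\arctan2\Lambda+\frac{2\Lambda}{1+4\Lambda^2}\Big),
\qquad \|F_2\|^2=\int_0^\infty\frac{dQ^2}{Q^4}\,F_2^2 .\nonumber
\end{gather}

\head{Theorem 1.} {\em Let $\sigma$ and $\sigma'$ be admissible.

(i) For every $\Lambda\ge1$,
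\be\label{sumrule}
\Big(1-\frac{T(\Lambda-1/2)}{1-T(1/2)}\Big)D\;\le\;
\frac{2}{\pi H_0^2}\int_{-\Lambda}^{\Lambda}d\nu\,
\frac{|\hat f(\nu)|^2}{m^2(\nu)}\;\le\;D .
\ee
In particular, the moments of $F_2$ with $|\nu|\le2$ give $D$ to within $1.7\%$.

(ii) If $\|F_2-F_2'\|\le\epsilon\|F_2\|$, then
$D-D'\le(0.0681+200\,\epsilon^2)\,D$. In particular, $0.01$-close cross sections
satisfy $|D-D'|<0.09\max(D,D')$.}

\medskip
The second result gives the exact order of the error. For an observable $X$ let
$\omega_X(\epsilon)$ be the supremum of $|X-X'|/\max(X,X')$ over all
$\epsilon$-close pairs. Put
\[
b=\frac4\pi\arcsin\sqrt\beta,\qquad
\eta(\epsilon)=\epsilon^{\,b}\,\ln^{b-1}(1/\epsilon).
\]

\head{Theorem 2.} {\em For $n=1,2$ and $\epsilon\to0$,
\be\label{rates}
\omega_{D_n(\beta)}(\epsilon)\asymp
\begin{cases}\epsilon, & 1/2\le\beta<1,\\[2pt]
\eta(\epsilon), & 0<\beta<1/2,\end{cases}
\qquad\qquad
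\omega_D(\epsilon)\asymp\frac1{\ln^3(1/\epsilon)} .
\ee
The largest squared relative error of the dipole cross section itself,
$\sup D[\sigma-\sigma']/\max(D,D')$, is also of exact order
$\ln^{-3}(1/\epsilon)$.}

\medskip
The third result keeps all twists and needs $F_2$ in a finite range only.

\head{Theorem 3.} {\em Let $0<d\le\infty$ and
$0<\epsilon_*=\epsilon+e^{-2d/5}\le1/2$.

(i) Let $\sigma,\sigma'$ be $\epsilon$-close for virtualities in
$[e^{-d}v^2,e^dv^2]$. Then for $n=0,1,2$ and all $\beta_1\in[\beta,1)$,
\be\label{amp}
|A_n(v^2,\beta_1)-A_n'(v^2,\beta_1)|\le
C\sqrt{\eta(\epsilon_*)}\;\frac{F_2(v^2)}{v^2},
\ee
with $C$ independent of $v$, $d$ and $\beta_1$. For $d=\infty$ and $\beta_1=\beta$
the order in $\epsilon$ is optimal.

(ii) Let $0<v_0^2\le Q^2/8$ and let $\sigma,\sigma'$ be $\epsilon$-close for
virtualities in $[e^{-d}v_0^2,e^dQ^2/\beta]$. Then
\be\label{full}
|{\cal F}-{\cal F}'|\le C\sqrt{\eta(\epsilon_*)}\;\bar{\cal F}
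+C\max(\sigma_0,\sigma_0')^2\,v_0^2\ln(Q^2/v_0^2),
\ee
where $\bar{\cal F}$ is (\ref{FD}) with each $A_n$ replaced by $F_2(v^2)/v^2$ for
$v>v_0$ and by zero otherwise.}

\medskip
The proofs start from the {\bf Mellin representation}. Transforms of this kind are
standard for both inclusive~\cite{ch} and diffractive~\cite{bpr} scattering; we
derive the forms needed. We write $\hat g(\nu)=\int g(s)e^{i\nu s}ds$,
$\gamma=\frac12+i\nu$ and $u=\gamma(1-\gamma)=\frac14+\nu^2$. Let $\rho$ be the
finite positive measure $k\,d\mu$, regarded as a measure in $\tau=\ln k^2$. The
Mellin transform of $1-J_0$ gives
\be\label{mellin}
\sigma(r)=\int\frac{d\nu}{2\pi}\,\frac{\Gamma(2-\gamma)}{u\,\Gamma(1+\gamma)}\,
\hat\rho(\nu)\Big(\frac{r^2}4\Big)^{\gamma}.
\ee
The ratio of gamma functions has modulus one. The integral therefore converges
absolutely, and may be interchanged with those in (\ref{F2}) and (\ref{An}).

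Replace $\sigma$ by $(r^2/4)^\gamma$ and use the Bessel integrals 6.576.3--4 of
Ref.~\cite{gr}, followed for $A_n$ by Pfaff's transformation. Then
\begin{align*}
F_2&\to\frac{3S}{4\pi^3}\,Q^{2-2\gamma}\,
\frac{\Gamma^4(1+\gamma)\,\Gamma^2(2-\gamma)}{\Gamma(2+2\gamma)\Gamma(4-2\gamma)}\,
\frac{2+3u}{u},\\
A_n&\to v^{-2\gamma}\,\Gamma(1+\gamma)\Gamma(n+1+\gamma)\,P^{-n}_\gamma(2\beta-1),
\end{align*}
where
\[
P_\gamma^{-n}(2\beta-1)=\frac{[\beta(1-\beta)]^{n/2}}{n!}\,
{}_2F_1(n+1+\gamma,n-\gamma;n+1;1-\beta)
\]
is the Legendre function on the cut. Now multiply by the gamma factor in
(\ref{mellin}) and apply the reflection formula. We find that $f=F_2/Q$, as a
function of $y=\ln Q^2$, and $vA_n$, as a function of $y=\ln v^2$, are
convolutions:
\begin{align}
f&=\varphi*\rho, &
\hat\varphi&=H=\frac{H_0\,m}{4u},\label{H}\\
vA_n&=\alpha_n*\rho, &
\hat\alpha_n&=M_n=\frac{\pi}{\cosh\pi\nu}\,(1+\gamma)_n\,P_\gamma^{-n}(2\beta-1).
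\label{M}
\end{align}
Here $(\cdot)_n$ is the rising factorial. Thus $\hat f=H\hat\rho$, and Parseval's
formula gives
\be\label{pars}
D=\frac1{8\pi}\int\frac{|\hat\rho|^2}{u^2}\,d\nu,\qquad
D_n=\frac1{2\pi}\int|M_n|^2|\hat\rho|^2d\nu,\qquad
\|F_2\|^2=\frac1{2\pi}\int H^2|\hat\rho|^2d\nu .
\ee
As a check, the saturation model has
$\hat\rho=\sigma_0R_0^{-2\gamma}\Gamma(1+\gamma)$, and both (\ref{D}) and
(\ref{pars}) give $D=\sigma_0^2\ln2/(2R_0^2)$.

We next collect the properties of the {\bf inclusive kernel}. The product formulas
for $\sinh$ and $\cosh$ give
\be\label{prod}
m=\frac{1+12\nu^2/11}{1+4\nu^2}\,\prod_{j\ge1}
\frac{1+\nu^2/(j+1)^2}{[1+\nu^2/(j+\frac12)^2]^2}.
\ee
This is a product of factors $(1+c_1\nu^2)/(1+c_2\nu^2)$ with $0\le c_1<c_2$. Each
factor decreases in $|\nu|$ and is the characteristic function of a mixture of a
point mass and a two-sided exponential law. Hence $0<m\le1$, $H$ decreases in
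$|\nu|$, and by L\'evy's continuity theorem $m$ is the transform of a probability
measure. Since $1/u$ is the transform of $e^{-|s|/2}$, the kernel $\varphi$ is the
convolution of $e^{-|s|/2}$ with a positive measure. It follows that
\be\label{lip}
0<\varphi(y+s)\le e^{|s|/2}\varphi(y),\qquad 0<f(y+s)\le e^{|s|/2}f(y).
\ee

In the strip $|{\rm Im}\,\nu|\le0.9$ the function $H$ has double poles at
$\pm i/2$ and no other singularities. It has no zeros there, since
$\sqrt{11/12}>0.9$. Away from the poles, with $a={\rm Re}\,\nu$,
\be\label{Has}
|H(\nu)|\asymp(1+|a|)^{-1}e^{-\pi|a|}.
\ee
Shifting the Fourier contour past a double pole shows that
$\varphi(s)e^{|s|/2}/|s|$ has a nonzero limit as $|s|\to\infty$. Since $\varphi$
is positive and continuous,
\be\label{phi}
\varphi(s)\asymp(1+|s|)\,e^{-|s|/2}.
\ee

For the {\bf diffractive kernels} put $\cos\psi=2\beta-1$ and
$\theta=\pi-\psi=\pi b/2$. The Mehler--Dirichlet formula (Ref.~\cite{dlmf},
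Eq.~14.12.1) reads
\be\label{md}
P_\gamma^{-n}(\cos\psi)=\frac{\sqrt{2/\pi}}{\Gamma(n+\frac12)\sin^n\psi}
\int_0^\psi d\chi\,\cos[(1+i\nu)\chi]\,(\cos\chi-\cos\psi)^{n-1/2}.
\ee
Watson's lemma at the end point $\chi=\psi$ gives, for real $\nu\to\pm\infty$,
\be\label{Mas}
|M_n(\nu)|^2=c\,|\nu|^{-1}e^{-2\theta|\nu|}\,[1+O(1/|\nu|)].
\ee

We also need a bound which is uniform for $\beta_1\ge\beta$, that is, for
$\psi_1\le\psi$. There $\sin\psi_1\asymp\psi_1$ and
$\cos\chi-\cos\psi_1\asymp\psi_1(\psi_1-\chi)$. In the strip, (\ref{md}) then gives
\[
|(1+\gamma)_nP_\gamma^{-n}(\cos\psi_1)|\le C(1+\psi_1|a|)^{-1/2}e^{\psi_1|a|},
\]
and the right side increases with $\psi_1$. So $M_n$ has at most simple poles at
$\pm i/2$, and away from them, uniformly in $\beta_1\in[\beta,1)$,
\be\label{w}
|M_n(\nu)|\le C\,w(a),\qquad w(a)=(1+|a|)^{-1/2}e^{-\theta|a|}.
\ee
If $\Lambda>0$ is chosen so that $H(\Lambda)\asymp\epsilon$, then as
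$\epsilon\to0$ we have $e^{-\pi\Lambda}\asymp\epsilon\Lambda$. Therefore
\be\label{cut}
\Lambda\asymp\ln(1/\epsilon),\qquad w^2(\Lambda)\asymp\eta(\epsilon).
\ee

Equations (\ref{Has}) and (\ref{Mas}) show the difficulty: at large $\nu$,
diffraction is exponentially more sensitive to $\hat\rho$ than $F_2$ is. The remedy
is {\bf positivity}, which bounds the high frequencies by the low ones. For a
continuous kernel $g$ with integrable transform,
\be\label{quad}
\frac1{2\pi}\int\hat g\,|\hat\rho|^2d\nu=
\iint g(\tau_1-\tau_2)\,d\rho(\tau_1)\,d\rho(\tau_2).
\ee
A shift of $\hat g$ multiplies $g$ by a phase. Since $\rho\ge0$, we obtain for
$g\ge0$ and every real $a$
\be\label{wiener}
\int\hat g(\nu-a)|\hat\rho(\nu)|^2d\nu\le\int\hat g(\nu)|\hat\rho(\nu)|^2d\nu .
\ee
This is Wiener's argument for functions with positive Fourier
coefficients~\cite{shapiro}. We use it only with real $\hat g$.

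\pf{Proof of Theorem 1.} (i) The function $p=1/(4\pi u^2)$ is a probability
density with $\int_{|\nu|>\Lambda}p=T(\Lambda)$, and it is convex for
$|\nu|\ge1/\sqrt{20}$. Inequality (\ref{wiener}) applies to it, because $1/u^2$ is
the transform of
\[
g_0(s)=2(1+|s|/2)\,e^{-|s|/2}>0 .
\]
For $|\nu|\ge\Lambda\ge1$, Jensen's inequality gives
\[
[1-T(\tfrac12)]\,p(\nu)\le\int_{|a|\le1/2}p(a)\,p(\nu-a)\,da
\le\int_{|a|\ge\Lambda-1/2}p(a)\,p(\nu-a)\,da .
\]
Multiply by $|\hat\rho(\nu)|^2$, integrate and use (\ref{wiener}). The result is
\[
[1-T(\tfrac12)]\int_{|\nu|>\Lambda}p\,|\hat\rho|^2\le
T(\Lambda-\tfrac12)\int p\,|\hat\rho|^2 .
\]
This is (\ref{sumrule}), by (\ref{pars}) and $\hat\rho/u=4\hat f/(H_0m)$. For
$\Lambda=2$ we have $T(3/2)<0.0139$ and $1-T(1/2)=\frac12+\frac1\pi>0.818$, so the
deficit is below $1.7\%$.

(ii) Put $\Delta=\hat\rho-\hat\rho'$. We use a Tikhonov filter, in the form of the
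elementary inequality
\[
|\hat\rho|^2-|\hat\rho'|^2\le2|\hat\rho||\Delta|-|\Delta|^2
\le\frac{|\hat\rho|^2}{1+200m^2}+200m^2|\Delta|^2 .
\]
By the hypothesis, $m/u=4H/H_0$ and $m\le1$, we have
$\int m^2|\Delta|^2/u^2\le\epsilon^2\int|\hat\rho|^2/u^2$. Hence
\be\label{tik}
D-D'\le\frac1{8\pi}\int\frac{|\hat\rho|^2\,d\nu}{u^2+200(um)^2}+200\,\epsilon^2D .
\ee

We claim that the denominator is at least $(\nu^4+9)/2$, or equivalently
\be\label{claim}
R(\nu)+200(um)^2\ge\tfrac92,\qquad
R(\nu)=\tfrac12\nu^4+\tfrac12\nu^2+\tfrac1{16}.
\ee
By (\ref{prod}),
\[
um=\frac14\cdot\frac{1+12\nu^2/11}{(1+4\nu^2/9)^2}\cdot
\prod_{j\ge2}\frac{1+\nu^2/j^2}{[1+\nu^2/(j+\frac12)^2]^2}.
\]
The factors with $j\ge2$ decrease in $|\nu|$, because $(j+\frac12)^2<2j^2$. The
middle factor equals $1$ at $\nu=0$, rises until $\nu^2=5/12$ and then falls,
taking the value $1863/1859$ at $\nu=1$. Thus $um$ decreases for $\nu\ge1$, and on
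$[0,1]$ it is at least $1859/1863$ times its value at $\nu=1$. Evaluating $R$ at the
left end of each interval below, and (\ref{m}) at the right end, gives
\begin{center}
\begin{tabular}{c|cccccc}
$|\nu|$ & $[0,1]$ & $[1,1.25]$ & $[1.25,1.4]$ & $[1.4,1.5]$ & $[1.5,1.6]$ &
$[1.6,\infty)$\\ \hline
$R\ge$ & 0.06 & 1.06 & 2.06 & 2.96 & 3.71 & 4.61\\
$200(um)^2\ge$ & 6.3 & 3.8 & 2.6 & 2.0 & 1.5 & 0
\end{tabular}
\end{center}
Every column sums to more than $4.5$, which proves (\ref{claim}).

With $a=\sqrt{3/2}$, the function $2/(\nu^4+9)$ is the transform of
\[
\frac{e^{-a|s|}(\cos as+\sin a|s|)}{4a^3}\le
\frac{(1+a|s|)\,e^{-a|s|}}{4a^3}\le\frac{g_0(s)}{8a^3}.
\]
By (\ref{quad}), the first term of (\ref{tik}) is therefore at most
$D/(8a^3)<0.0681\,D$.\qed

For the other two theorems we need pointwise bounds on the part of a kernel which
lies near a given frequency.

\head{Lemma.} {\em Let $E$ be meromorphic in $|{\rm Im}\,\nu|\le0.9$, with poles
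only at $\pm i/2$, of order at most $j$. Suppose that $|E(\nu)|\le W({\rm Re}\,\nu)$
at distance at least $1/4$ from $\pm i/2$, where $W(a)=(1+|a|)^{c_1}e^{c_2|a|}$
with real $c_1,c_2$. For real $a$ let $E^{[a]}(s)$ be the inverse transform of
$E(\nu)e^{-(\nu-a)^2}$. Then, with $C$ depending only on $c_1$ and $c_2$,
\[
|E^{[a]}(s)|\le C\,W(a)\times
\begin{cases} e^{-0.9|s|}, & j=0,\\ e^{-|s|/2}, & j=1,\\
(1+|s|)e^{-|s|/2}, & j=2.\end{cases}
\]}

\pf{Proof.} Move the contour to the edge of the strip on which
$|e^{-i\nu s}|=e^{-0.9|s|}$. The integral along that line is at most
$CW(a)e^{-0.9|s|}$, since $W(a+a_1)\le W(a)e^{C|a_1|}$. The Laurent coefficients at
the pole crossed are bounded by Cauchy's formula. For $j\ge1$ the residue is then
at most $C(1+|a|)e^{-a^2}(1+|s|)^{j-1}e^{-|s|/2}$, and
$(1+|a|)e^{-a^2}\le CW(a)$.\qed

\pf{Proof of Theorem 2, upper bounds.} Let $X$ be $D$, $D_1$ or $D_2$. Its weight
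in (\ref{pars}) is continuous and positive at $\nu=0$; for $n=1,2$ this holds
because the hypergeometric series at $\gamma=1/2$ has positive terms. So the weight
is at least $c$ on some interval $[-h,h]$. Apply (\ref{wiener}) to the triangle
$\hat g=(1-|\nu|/h)_+$, whose kernel is nonnegative, and cover the interval
$I_j=[j-\frac12,j+\frac12]$, $j\in\mathbb Z$, by finitely many shifts of
$[-h/2,h/2]$. With $N^2=\max(X,X')$ this gives
\be\label{local}
\int_{I_j}\big(|\hat\rho|^2+|\hat\rho'|^2\big)\,d\nu\le CN^2
\qquad\text{for all }j.
\ee
In particular $\|f\|_2\le CN$, and closeness gives $\|H\Delta\|_2\le C\epsilon N$.
Together with (\ref{local}),
\[
\|\Delta\|_{L^2(I_j)}\le CN\,\delta_j,\qquad \delta_j=\min\{1,\epsilon/H(j)\}.
\]

Now apply the Cauchy--Schwarz inequality on each $I_j$ to
$\big||\hat\rho|^2-|\hat\rho'|^2\big|\le|\hat\rho+\hat\rho'||\Delta|$, and let
$H(\Lambda)=\epsilon$. We obtain
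\begin{align*}
|D-D'|+D[\sigma-\sigma']&\le CN^2\sum_j(1+|j|)^{-4}\delta_j\le CN^2\Lambda^{-3},\\
|D_n-D_n'|&\le CN^2\sum_jw^2(j)\,\delta_j\le CN^2w^2(\Lambda)\qquad(\beta<1/2).
\end{align*}
In the second line $2\theta<\pi$, so up to constants the terms grow geometrically
until $|j|=\Lambda$ and fall geometrically afterwards. By (\ref{cut}) these are the
asserted upper bounds.

For $\beta\ge1/2$ we have $2\theta\ge\pi$. Equations (\ref{m}) and (\ref{Mas}) show
that $|M_n|^2/H=c_0+r_0(\nu)$ with $|r_0|\le C/(1+|\nu|)$. The constant $c_0$
vanishes unless $\beta=1/2$. Therefore
\[
D_n-D_n'=c_0\int(f-f')\,d(\rho+\rho')+{\rm Re}\int\frac{d\nu}{2\pi}\,r_0\,
\overline{(\hat\rho+\hat\rho')}\,H\Delta .
\]
By closeness and (\ref{local}), the first integral has modulus at most
\[
\epsilon\Big(\int f\,d\rho+\int f'd\rho'\Big)
=\frac\epsilon{2\pi}\int H\big(|\hat\rho|^2+|\hat\rho'|^2\big)d\nu\le C\epsilon N^2 .
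\]
The second is at most
$\|r_0(\hat\rho+\hat\rho')\|_2\|H\Delta\|_2\le C\epsilon N^2$, again by
(\ref{local}).

\pf{Lower bounds.} The pair $\sigma'=(1+\epsilon)\sigma$ gives
$\omega_X\ge c\epsilon$, which settles $\beta\ge1/2$. For the other cases let
$G(\tau)$ be the Gaussian with $\hat G=e^{-\nu^2}$. The Lemma with $E=H$, and
(\ref{phi}), give
\be\label{wave}
|\varphi*(G\,e^{-ia\tau})|=|H^{[a]}|\le C\,H(a)\,\varphi .
\ee
For large $\Lambda$ consider the two pairs
\begin{align}
d\rho&=G\,d\tau, & d\rho'&=(1+\cos\Lambda\tau)\,d\rho;\label{p1}\\
d\rho&=q\,G\,d\tau, & d\rho'&=(1+\cos2\Lambda\tau)\,d\rho,\label{p2}
\end{align}
where $q(\tau)=\int(1-|a|/\Lambda)_+e^{-ia\tau}da\ge0$ is the Fej\'er kernel. All
four measures are positive and have Gaussian tails, so they define admissible cross
sections.

In both pairs $\hat\rho$ and $\hat\rho'-\hat\rho$ are nonnegative and bounded
uniformly in $\Lambda$, and $\hat\rho\ge c$ on $[-1,1]$. By (\ref{lip}),
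\[
f\ge\varphi\int e^{-|\tau|/2}d\rho
=\varphi\int\frac{d\nu}{2\pi}\,\frac{\hat\rho}{u}\ge c\,\varphi .
\]
The difference $\rho'-\rho$ is a superposition of the functions $Ge^{-ia\tau}$. In
(\ref{p1}) only $a=\pm\Lambda$ occur. In (\ref{p2}) the superposition has a bounded
density supported in $\Lambda\le|a|\le3\Lambda$. In either case (\ref{wave}) and
(\ref{Has}) give $|f-f'|\le C_1H(\Lambda)f$. Choose $\Lambda$ with
$C_1H(\Lambda)=\epsilon/2$. Then both pairs are $\epsilon$-close and (\ref{cut})
holds.

The signs just noted imply $|\hat\rho'|^2-|\hat\rho|^2\ge|\Delta|^2$, and $X'\le C$.
For (\ref{p1}), $|\Delta|\ge c$ when $|\nu-\Lambda|\le1$, so (\ref{Mas}) gives
$D_n'-D_n\ge c\,w^2(\Lambda)\asymp\eta(\epsilon)$. For (\ref{p2}), $|\Delta|\ge c$
when $|\nu-2\Lambda|\le\Lambda/2$, so
$D'-D\ge D[\sigma-\sigma']\ge c\Lambda^{-3}$.\qed

\pf{Proof of Theorem 3.} (i) Let $y=\ln v^2$ and decompose
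$\alpha_n=\pi^{-1/2}\int M_n^{[a]}da$. We bound each piece in two ways, both uniform
in $\beta_1$. First, the Lemma with $j=1$ and (\ref{w}) give
$|M_n^{[a]}(s)|\le Cw(a)e^{-|s|/2}\le Cw(a)\varphi(s)$. Since $f'(y)\le2f(y)$,
\be\label{b1}
|M_n^{[a]}*(\rho-\rho')(y)|\le C\,w(a)f(y).
\ee

Second, $M_n^{[a]}*(\rho-\rho')=(M_n/H)^{[a]}*(f-f')$. The function $M_n/H$ is
analytic in the strip, so the Lemma with $j=0$ bounds $(M_n/H)^{[a]}(s)$ by
$Cw(a)e^{-0.9|s|}/H(a)$. By (\ref{lip}), $|f-f'|(y-s)$ is at most
$\epsilon\,e^{|s|/2}f(y)$ for $|s|\le d$, and at most $3e^{|s|/2}f(y)$ for all $s$.
Integration over $s$ gives
\be\label{b2}
|M_n^{[a]}*(\rho-\rho')(y)|\le C\,w(a)\,\frac{\epsilon_*}{H(a)}\,f(y).
\ee

If $\epsilon_*$ is bounded away from zero, (\ref{amp}) follows from (\ref{b1})
alone. Otherwise let $H(\Lambda)=\epsilon_*$, and use (\ref{b2}) for
$|a|\le\Lambda$ and (\ref{b1}) for $|a|>\Lambda$. Since $0<\theta<\pi$, the integral
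over $a$ is at most $Cw(\Lambda)f(y)$. By (\ref{cut}) this is (\ref{amp}).

To see that the order is optimal, take the pair (\ref{p1}). By (\ref{Mas}),
\[
\sup_y\frac{|\alpha_n*(\rho-\rho')|}{f}\ge
\frac{\|\alpha_n*(\rho-\rho')\|_2}{\|f\|_2}\ge c\,w(\Lambda)
\asymp\sqrt{\eta(\epsilon)} .
\]

(ii) Integrating the bound on $M_n^{[a]}$ over $a$ gives
$|\alpha_n(s)|\le Ce^{-|s|/2}$. This has two consequences,
\[
|A_n|\le C\,\frac{F_2(v^2)}{v^2},\qquad
|A_n|\le C\int d\mu(k)\,\min(1,k^2/v^2)\le C\sigma_0 ,
\]
and the same holds for $\sigma'$. In (\ref{FD}), estimate $A_n^2-A_n'^2$ by the first
bound and (\ref{amp}) when $v>v_0$. When $v\le v_0$ we have $\xi\le1/8$, and we use
the second bound. These give the two terms of (\ref{full}).\qed

The prediction of diffraction from inclusive scattering is thus a property of all
admissible dipole cross sections, and so is the scaling behind the
{\bf constant ratio} of the two cross sections. Suppose that $R_0^2(x)F_2$, as a
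function of $Q^2R_0^2(x)$, is the same at two values of $x$ to within $1\%$, for some
scale $R_0(x)$. The rescaling $r\to R_0r$ preserves admissibility. Theorem~1 then
shows that $R_0^2(x)D(x)$ is the same to within $9\%$. Leading twist diffraction
therefore grows as $1/R_0^2(x)$, like the prefactor of $F_2$, whatever the shape of
$\sigma$.

The condition $\mu\ge0$ cannot be weakened to $0\le\sigma\le\sigma_0$. Take $\sigma$
from the saturation model and compare $\sigma/2$ with
$\sigma[1+\cos(\Lambda\ln r^2)]/2$. As $\Lambda\to\infty$, the Riemann--Lebesgue
lemma and dominated convergence give $\|F_2-F_2'\|\to0$, while $D'/D\to3/2$.

The results concern the leading order formulas (\ref{F2}) and (\ref{FD}). Quark
masses are not covered, and $B_D$ is an external input, as it is in the saturation
model. Theorems~1 and~2 use $F_2$ at all $Q^2$. Theorem~3 removes this requirement
at the price of slowly falling power corrections. We have not evaluated the
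constants in Theorems~2 and~3, we do not claim that (\ref{full}) or the figure of
$9\%$ is optimal, and we have made no comparison with data. For tests of the
positivity condition (\ref{adm}) on common parametrizations, some of which violate
it, see Ref.~\cite{gp}.

\begin{thebibliography}{99}

\bibitem{source} K.~Golec-Biernat, {\em DIS structure functions from the saturation
model}, talk at DIS 2000, Liverpool, hep-ph/0006080.

\bibitem{gw} K.~Golec-Biernat and M.~W\"usthoff, {\em Phys. Rev.} D {\bf 59}, 014017
(1999); {\em Phys. Rev.} D {\bf 60}, 114023 (1999).

\bibitem{gl} K.~Golec-Biernat and A.~{\L}uszczak, {\em Dipole model analysis of the
newest diffractive deep inelastic scattering data}, arXiv:0812.3090.

\bibitem{dpd} K.~Golec-Biernat and M.~W\"usthoff, {\em Eur. Phys. J.} C {\bf 20}, 313
(2001).

\bibitem{fks} J.~R.~Forshaw, G.~Kerley and G.~Shaw, {\em Phys. Rev.} D {\bf 60},
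074012 (1999); {\em Nucl. Phys.} A {\bf 675}, 80c (2000).

\bibitem{dai} S.-W.~Dai {\em et al.}, {\em Physics-informed global extraction of the
universal small-$x$ dipole amplitude}, arXiv:2603.08008.

\bibitem{jklr} Y.~S.~Jeong, C.~S.~Kim, M.~V.~Luu and M.~H.~Reno, {\em Color dipole
cross section and inelastic structure function}, arXiv:1403.2551.

\bibitem{hks} H.~H\"anninen, A.~Kykk\"anen and H.~Schl\"uter, {\em Reconstruction of
the dipole amplitude in the dipole picture as a mathematical inverse problem},
arXiv:2509.05005.

\bibitem{hik} H.~H\"anninen, J.~Ilmavirta and A.~Kykk\"anen, {\em Invertibility of
the dipole-cross section transform for asymptotically large massless dipole states},
arXiv:2612.30681.

\bibitem{ch} S.~Catani and F.~Hautmann, {\em Nucl. Phys.} B {\bf 427}, 475 (1994).

\bibitem{bpr} A.~Bia{\l}as, R.~Peschanski and C.~Royon, hep-ph/9712216.

\bibitem{gr} I.~S.~Gradshteyn and I.~M.~Ryzhik, {\em Table of Integrals, Series, and
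Products} (Academic Press).

\bibitem{dlmf} {\em NIST Digital Library of Mathematical Functions}, Chapter 14.

\bibitem{shapiro} H.~S.~Shapiro, {\em Majorant problems for Fourier coefficients},
{\em Quart. J. Math.} {\bf 26}, 9 (1975).

\bibitem{gp} B.~G.~Giraud and R.~Peschanski, {\em Fourier-positivity constraints on
QCD dipole models}, arXiv:1604.01932.

\end{thebibliography}

\end{document}
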